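\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
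\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\D}{D}

\title[A Finite--Wild Dichotomy for Threefold NCCRs]{A Finite--Wild Dichotomy for Noncommutative Crepant Resolutions of Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the converse of the finiteness theorem in the Auslander--McKay correspondence: a Gorenstein threefold singularity with a noncommutative crepant resolution has finitely many cluster tilting modules only if it is compound Du Val.
There is no tame case. For all other such singularities the indecomposable modifying modules have unbounded rank, the stable endomorphism algebra is strictly wild, and the g-vector fan of the resolution misses an open cone.
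The singularity need not be isolated, toric or graded.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Du Val surface singularity has just one noncommutative crepant resolution (NCCR) up to Morita equivalence, and the McKay correspondence describes its summands.
For a Gorenstein threefold singularity $R$ uniqueness fails. The NCCRs $\End_R(M)$ for which $R$ is a summand of $M$ come from the \emph{cluster tilting modules}, and their summands are the Cohen--Macaulay \emph{modifying modules} \cite{IW14}.
The first question in any classification of these modules is whether there are finitely many.

For compound Du Val (cDV) singularities the answer is yes, by the Auslander--McKay correspondence of Wemyss \cite{Wem18}, which extends the type $A$ results of Burban--Iyama--Keller--Reiten \cite{BIKR08}. Their tilting theory is governed by hyperplane arrangements \cite{Aug20,HW19}.
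In contrast, Iyama--Yoshino \cite{IY08} found infinitely many indecomposable rigid modules over $\frac13(1,1,1)$, indexed by real roots of the $3$-Kronecker quiver.
For an isolated singularity with a cluster tilting module, the syzygy argument of Herzog \cite{Her78} shows that finiteness forces $R$ to be a hypersurface. That argument says nothing about hypersurfaces, such as the cone over a cubic surface. It also leaves room for singularities of an intermediate, tame kind.
In this paper we determine where finiteness ends, and show that no intermediate kind exists.

\subsection{Main result}

Let $R$ be the completion of a normal Gorenstein affine complex threefold at a closed point, and suppose that the threefold has an NCCR.
As explained in Setup \ref{setup}, this gives a cluster tilting $R$-module $M$ and algebras
\[
  \Lambda=\End_R(M),\qquad \Lambda_\con=\underline{\End}_R(M),\qquad A=\Lambda_\con/\m\Lambda_\con,
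\]
of which the last is finite dimensional. Smooth points are counted as cDV.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:A}
The following are equivalent:
\begin{enumerate}
\item $R$ is a cDV singularity;
\item $R$ has finitely many basic cluster tilting modules;
\item $R$ has finitely many indecomposable Cohen--Macaulay modifying modules;
\item the indecomposable Cohen--Macaulay modifying modules have bounded rank;
\item $A$ has finitely many bricks;
\item $A$ is not strictly wild.
\end{enumerate}
\end{introthm}

The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are due to \cite{Wem18,IW14}, and for isolated singularities the equivalence of (2) and (5) follows from \cite{AIR14,DIJ19}. What we add is that each of the conditions forces $R$ to be cDV.
The existence of an NCCR cannot be dropped: by a theorem of Dao \cite{Dao10}, a factorial isolated threefold hypersurface singularity has only free modifying modules, whether or not it is cDV.

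\begin{corollary}\label{cor:morita}
If $R$ is not cDV, then it has infinitely many NCCRs that are pairwise not Morita equivalent. If the singularity is moreover isolated, then every mutation class of cluster tilting objects in $\underline{\mathrm{CM}}\,R$ is infinite.
\end{corollary}

This applies, for example, to the hypersurfaces $xyz=w^n$ with $n\geq3$ and to cones over smooth cubic surfaces, which have NCCRs by \cite{VdB04}.
The theorem also restricts the cluster categories that can arise from commutative rings.

\begin{corollary}\label{cor:cluster}
Let $R$ be a complete Gorenstein isolated threefold singularity over $\C$. If $\underline{\mathrm{CM}}\,R$ is $\C$-linearly triangle equivalent to the cluster category of a connected acyclic quiver $Q$, then $Q$ is a single vertex or $Q$ is wild.
\end{corollary}

\subsection{Bricks from curves}

A singularity that is not cDV has a surface in the fibre of each crepant resolution.
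We choose the resolution whose tautological bundle is globally generated. On this resolution a sheaf that is supported on a curve and has no cohomology corresponds to a single $\Lambda_\con$-module, rather than to a complex.
Curves on a surface can be made to meet in many points, and each point of intersection produces an extension.

\begin{introthm}[Theorem \ref{thm:wild}]\label{intro:B}
If $R$ is not cDV, then for every $s$ there are Hom-orthogonal bricks $U,V\in\md A$ with $\dim\Ext^1_A(U,V)\geq s$. In particular $A$ is strictly wild.
\end{introthm}

To return from $A$ to $R$ we lift two-term presilting complexes to $\Lambda$.
Silting and stability have been compared along central quotients by Eisele--Janssens--Raedschelders \cite{EJR18} for finite dimensional algebras, by Kimura \cite{Kim20} for Noetherian algebras, and by van Garderen \cite[\S4]{vG20} for flops. The relation between tilting and modifying modules is due to Iyama--Reiten and Iyama--Wemyss \cite{IR08,IW14}.
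We prove the parts of these comparisons that we use. We also bound the g-vector of a complex linearly in the rank of the associated module, and this bound is what allows us to treat non-isolated singularities.

\subsection{A gap in the g-vector fan}

For a flop, the g-vector cones of $\Lambda$ are dense in $\K_0(\proj\Lambda)_\R$ and accumulate on the hyperplane of classes of rank zero; see \cite{HW19}, and \cite[\S4]{vG20} for an explicit description in length two.
This picture does not survive outside the cDV case.

\begin{introthm}[Theorem \ref{thm:gap}]\label{intro:C}
If $R$ is not cDV, then there is a class of rank zero in $\K_0(\proj\Lambda)_\R$ with an open neighbourhood that meets no g-vector cone. In particular, the g-vector fan of $\Lambda$ is not dense.
\end{introthm}

The obstruction is a quadratic form, given by an Euler characteristic on the fibre of the resolution.

\subsection{Outline of the paper}

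In \S\ref{sec:geometry} we fix the setting and state the results that we take from the literature.
Theorem \ref{intro:B} is proved in \S\ref{sec:bricks}.
In \S\ref{sec:ranks} we construct modifying modules and deduce Theorem \ref{intro:A} with its corollaries.
Theorem \ref{intro:C} is proved in \S\ref{sec:fan}.

\section{Crepant Resolutions}\label{sec:geometry}

We work over $\C$ with finitely generated right modules, which are counted up to isomorphism.
We write CM for maximal Cohen--Macaulay, and $(-)^*=\Hom_R(-,R)$.

\subsection{Modifying modules}

A reflexive module $N$ over a normal Gorenstein domain $R$ is \emph{modifying} if $\End_R(N)$ is CM. If in addition $N\neq0$ and $\End_R(N)$ has finite global dimension, then this algebra is an \emph{NCCR} \cite{VdB04}.
A generator that gives an NCCR is called \emph{cluster tilting}; it is necessarily CM.
For a complete isolated threefold singularity, the CM modifying modules are the rigid CM modules, and the cluster tilting modules correspond to the cluster tilting objects of $\underline{\mathrm{CM}}\,R$ \cite[\S5]{IW14}.

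\begin{setup}\label{setup}
Let $S$ be a three-dimensional normal Gorenstein domain of finite type over $\C$. Let $M_S=S\oplus M'$ be a reflexive module, with $r=\rk M'\geq1$, such that $\Lambda_S=\End_S(M_S)$ is an NCCR.
Let $(R,\m)$, $M$ and $\Lambda$ be the completions of $S$, $M_S$ and $\Lambda_S$ at a closed point $o$.
Write $e$ for the idempotent of the first summand, and set
\[
  P=e\Lambda=\Hom_R(M,R),\qquad \Lambda_\con=\Lambda/\Lambda e\Lambda,\qquad A=\Lambda_\con/\m\Lambda_\con .
\]
\end{setup}

If $S$ has any NCCR, then it has one of this form \cite[\S5]{IW14}.

\begin{remark}\label{rem:isolated}
Every cluster tilting module $M$ over a complete Gorenstein isolated threefold singularity $R$ occurs in Setup \ref{setup}.
Indeed, $R$ is algebraisable \cite[Theorem 3.8]{Art69}. Since $M$ is locally free on the punctured spectrum, it descends to an \'etale neighbourhood \cite[Th\'eor\`eme 3]{Elk73}.
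After shrinking, $S$ is regular and $M_S$ is locally free away from $o$, so the NCCR property can be checked on the completion at $o$.
\end{remark}

We use the following two results.

\begin{theorem}\label{thm:known}
In Setup \ref{setup} the following hold.
\begin{enumerate}
\item \textup{\cite[\S\S4--5]{IW14}} Every CM modifying $R$-module is a summand of a cluster tilting module.
\item \textup{\cite[\S4]{Wem18}} If $R$ is cDV, not necessarily isolated, then it has finitely many basic cluster tilting modules.
\end{enumerate}
\end{theorem}

\subsection{The moduli space}

Consider the $\Lambda_S$-modules $V$ with $\dim Ve=1$ and $\dim V(1-e)=r$ that are generated by $Ve$.
These are the stable modules of this dimension vector for the generic King parameter
\begin{equation}\label{eq:theta}
  \theta(V)=r\dim Ve-\dim V(1-e).
\end{equation}
They form a closed subscheme of the Grassmannian, over $\Spec S$, of rank $r+1$ quotients of $e\Lambda_S$.
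Let $Y$ be its irreducible component that dominates $\Spec S$, and let $\cT$ be the tautological bundle of $\Lambda_S$-modules on $Y$.

\begin{theorem}[{Van den Bergh \cite[Theorem 6.3.1]{VdB04}, following \cite{BKR01}}]\label{thm:vdb}
The map $\pi\colon Y\to\Spec S$ is a projective crepant resolution, and the functor
\[
  \Phi=\RG(Y,\cT\otimes-)\colon \D^b(\coh Y)\to\D^b(\md\Lambda_S)
\]
is an equivalence.
\end{theorem}

By construction $\cT$ is a quotient of $\cO_Y\otimes_Se\Lambda_S$, so it is globally generated. Moreover $\cT e\simeq\cO_Y$, and $\det\cT$ is $\pi$-ample.
Let $Z$ denote the scheme theoretic fibre of $\pi$ over $o$.

\begin{theorem}[{Reid, see \cite[Lemma 5.30, Theorem 5.35]{KM98}}]\label{thm:reid}
If a canonical Gorenstein threefold point is not cDV, then every resolution contains a crepant divisor lying over that point. In particular, if $R$ is not cDV then $\dim Z=2$.
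\end{theorem}

\subsection{Two-term complexes}

A \emph{two-term complex} is a complex $X=(Q_1\to Q_0)$ of projective modules in degrees $-1$ and $0$. Its \emph{g-vector} is $[X]=[Q_0]-[Q_1]$, and it is \emph{presilting} if $\Hom(X,X[1])=0$ in the homotopy category.
The g-vectors of the summands of a presilting complex span a \emph{g-vector cone}, and these cones make up the \emph{g-vector fan}.

The homotopy categories of such complexes over $\Lambda$ and over $A$ are Krull--Schmidt. Every object is isomorphic to a \emph{minimal} complex, meaning one whose differential lands in the radical.
A \emph{brick} is a finite dimensional module with endomorphism ring $\C$.

\begin{theorem}[{\cite[Theorems 3.2, 5.5]{AIR14}, \cite[Theorem 4.2]{DIJ19}}]\label{thm:dij}
If a finite dimensional algebra has infinitely many bricks, then its indecomposable two-term presilting complexes have infinitely many distinct g-vectors.
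\end{theorem}

\section{Bricks from Curves}\label{sec:bricks}

Let $C\subset Z$ be an integral curve, with normalisation $\nu\colon\widetilde C\to C$ of genus $g$.
A general line bundle $L$ of degree $g-1$ on $\widetilde C$ has no cohomology. Choose such an $L$ and set $F_C=\nu_*L$, regarded as a sheaf on $Y$.

\begin{lemma}\label{lem:brick}
The object $\Phi(F_C)$ is a brick in $\md A$.
\end{lemma}
\begin{proof}
Global generation of $\cT$ gives a surjection $F_C^{\oplus k}\to\cT\otimes F_C$.
The functor $H^1$ is right exact on sheaves supported on $C$, and $H^1(F_C)=0$. Hence $H^1(\cT\otimes F_C)=0$, and $\Phi(F_C)$ is a finite dimensional module.

This module is killed by the maximal ideal of $o$, because $C\subset Z$. It also satisfies
\[
  \Phi(F_C)e=H^0(\cT e\otimes F_C)=H^0(F_C)=0,
\]
so it is an $A$-module.
By Theorem \ref{thm:vdb} its endomorphism ring is $\End_Y(F_C)=H^0(\cO_{\widetilde C})=\C$.
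\end{proof}

\begin{lemma}\label{lem:ext}
Let $C\neq C'$ be integral curves in $Z$, and set $U=\Phi(F_C)$ and $V=\Phi(F_{C'})$. Then
\[
  \Hom_A(U,V)=\Hom_A(V,U)=0,\qquad \dim\Ext^1_A(U,V)\geq\#(C\cap C').
\]
\end{lemma}
\begin{proof}
Write $F=F_C$ and $F'=F_{C'}$. These sheaves are pure of dimension one, and their supports have no common component. So $\mathcal{H}om(F,F')=\mathcal{H}om(F',F)=0$, which gives the first claim.

The local-to-global spectral sequence now yields
\[
  \Ext^1_Y(F,F')=\bigoplus_{p\in C\cap C'}\Ext^1_{\cO_{Y,p}}(F_p,F'_p).
\]
The least $i$ with $\Ext^i(F_p,F'_p)\neq0$ is the depth of $F'_p$ along the annihilator of $F_p$.
Since $p$ is isolated in $C\cap C'$, this is the depth of $F'_p$ along the maximal ideal, which is $1$. Hence every summand is nonzero, and $\dim\Ext^1_{\Lambda_S}(U,V)\geq\#(C\cap C')$.

It remains to check that the middle term of any extension $0\to V\to E\to U\to0$ of $\Lambda_S$-modules is an $A$-module.
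We have $Ee=0$ because $Ue=Ve=0$.
An element of the maximal ideal of $o$ is central and kills $U$ and $V$. It therefore acts on $E$ by an endomorphism that factors through a homomorphism $U\to V$, and so acts as zero.
\end{proof}

A finite dimensional algebra is \emph{strictly wild} if its module category receives an exact fully faithful functor from the finite dimensional $\C\langle x,y\rangle$-modules.

\begin{theorem}\label{thm:wild}
If $R$ is not cDV, then for every $s$ there are Hom-orthogonal bricks $U,V\in\md A$ with $\dim\Ext^1_A(U,V)\geq s$. In particular $A$ is strictly wild.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:reid}, $Z$ contains an integral projective surface. Embed this surface in a projective space so that its degree is at least $s$.
By Bertini's theorem, two general hyperplane sections $C,C'$ are distinct integral curves that meet in at least $s$ points.
The first claim now follows from Lemmas \ref{lem:brick} and \ref{lem:ext}.

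The second claim follows by Ringel's method of simplification \cite{Rin76}, which we spell out.
Choose cocycles representing linearly independent classes $\xi_1,\xi_2,\xi_3\in\Ext^1_A(U,V)$.
To a representation $w_1,w_2,w_3\colon W\to W'$ of the $3$-Kronecker quiver assign the middle term of the extension
\[
  0\to W'\otimes_\C V\to E\to W\otimes_\C U\to0
\]
defined by $\sum_iw_i\otimes\xi_i$. This is an exact functor.

A homomorphism between two such modules preserves the displayed submodules, since $\Hom_A(V,U)=0$. As $U$ and $V$ are bricks, it induces a pair of linear maps on the spaces $W$ and $W'$. It is determined by this pair because $\Hom_A(U,V)=0$.
The pair is compatible with the extension classes, so it is a morphism of representations by the independence of the $\xi_i$.
The functor is therefore fully faithful. Restricting it to representations with $W=W'$ and $w_1=\mathrm{id}$ proves the claim.
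\end{proof}

\section{Ranks of Modifying Modules}\label{sec:ranks}

We first lift presilting complexes from $A$ to $\Lambda$ and attach a modifying module to each lift. We then show that the rank of this module bounds the g-vector.

\subsection{From the fibre to modifying modules}

\begin{lemma}\label{lem:lift}
Let $\overline X$ be an indecomposable two-term presilting complex over $A$. There is a minimal indecomposable two-term complex $X$ over $\Lambda$ such that $X\oplus P$ is presilting and $X\otimes_\Lambda A\simeq\overline X$.
\end{lemma}
\begin{proof}
Since $\Lambda$ is semiperfect, $\overline X$ lifts to a map $f\colon Q_1\to Q_0$ of projective $\Lambda$-modules.
Choose $g\colon Q_1\to P^{\oplus k}$ whose components generate the $R$-module $\Hom_\Lambda(Q_1,P)$, and let
\[
  X'=\big(Q_1\xrightarrow{(f,g)}Q_0\oplus P^{\oplus k}\big).
\]
Any map out of $Q_1$ that factors through a sum of copies of $P$ also factors through $g$. In particular $\Hom(X',P[1])=0$.

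For the same reason, $\Hom(X',X'[1])$ is a quotient of the $R$-module
\[
  W=\frac{\Hom_\Lambda(Q_1,Q_0)}{\Hom_\Lambda(Q_1,Q_0e\Lambda)+f\End_\Lambda(Q_1)+\End_\Lambda(Q_0)f}.
\]
Now $W/\m W=\Hom(\overline X,\overline X[1])=0$, so $W=0$ by Nakayama's lemma.
As $\Hom(P,X'[1])$ vanishes for degree reasons, $X'\oplus P$ is presilting.

Since $P\otimes_\Lambda A=0$, we have $X'\otimes_\Lambda A\simeq\overline X$. Take for $X$ a minimal model of the indecomposable summand of $X'$ whose reduction is nonzero.
\end{proof}

The complex $X$ is obtained by applying $\Hom_R(M,-)$ to a map $u\colon M_1\to M_0$ in $\operatorname{add}M$. Define $N(X)=\coker u$.

\begin{lemma}\label{lem:modifying}
For $X$ as in Lemma \ref{lem:lift}, the map $u$ is injective and $N=N(X)$ is an indecomposable CM modifying module.
\end{lemma}
\begin{proof}
The vanishing of $\Hom(X,P[1])$ says that $u^*\colon M_0^*\to M_1^*$ is surjective. Its kernel $K$ is then CM.
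Since $R$ is Gorenstein, dualising gives an exact sequence $0\to M_1\to M_0\to K^*\to0$. So $u$ is injective and $N\simeq K^*$ is CM.

The groups $\Hom(X,X[i])$ are the cohomology of the complex
\[
  B=\big(\Hom_R(M_0,M_1)\to\End_R(M_0)\oplus\End_R(M_1)\to\Hom_R(M_1,M_0)\big)
\]
in degrees $-1,0,1$. Its terms are CM because $\Lambda$ is.
We have $H^{-1}B=0$ since $u$ is injective, and $H^1B=0$ since $X$ is presilting.

The trace pairing gives maps $\Hom_R(M_j,M_i)\to\Hom_R(M_i,M_j)^*$. These are maps of reflexive modules that are bijective in codimension one, hence isomorphisms. With the usual signs they identify $B$ with $B^*$.
As the terms of $B$ are CM, we obtain
\[
  \RHom_R(H^0B,R)\simeq B^*\simeq H^0B.
\]
Thus $\Ext^i_R(H^0B,R)=0$ for $i>0$, and $H^0B=\End(X)$ is CM.

Finally, consider the ring homomorphism $\End(X)\to\End_R(N)$.
Both sides are reflexive, and the map is bijective in codimension one, where $u$ is a split injection. So it is an isomorphism.
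Hence $\End_R(N)$ is CM and local.
\end{proof}

\subsection{A linear bound}

For a non-isolated singularity, the Ext groups between CM modules need not have finite length. We bound numbers of generators instead.

\begin{lemma}\label{lem:generators}
For each CM module $L$ there is a constant $c(L)$ with the following property: for every CM module $N$, every $R$-submodule of $\Ext^1_R(L,N)$ is generated by at most $c(L)\rk N$ elements.
\end{lemma}
\begin{proof}
We may assume that $L$ is not free.
Since $L$ is free in codimension one, the annihilator of $\underline{\End}_R(L)$ has height at least two, and so it contains a regular sequence $x,y$.
Both elements kill the functor $\Ext^1_R(L,-)$, and they form a regular sequence on $N$. The long exact sequences therefore give injections
\[
  \Ext^1_R(L,N)\hookrightarrow\Ext^1_R(L,N/xN)\hookrightarrow\Ext^1_R(L,\overline N),\qquad \overline N=N/(x,y)N.
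\]
The last module is a subquotient of $\overline N{}^{\oplus b}$, where $b$ is the first Betti number of $L$.

Complete $x,y$ to a system of parameters $x,y,z$, and let $l$ be the length of $R/(x,y,z)$.
Then $\overline N$ is finite and torsion-free over $\C[[z]]$, so it is free of rank
\[
  \dim_\C N/(x,y,z)N=l\rk N.
\]
A subquotient of a free $\C[[z]]$-module of rank $n$ is generated by $n$ elements. Hence $c(L)=bl$ has the required property.
\end{proof}

Let $\|\cdot\|$ be the $\ell^1$-norm on $\K_0(\proj A)$ in the basis of indecomposable projectives.

\begin{prop}\label{prop:bound}
There is a constant $c$, depending only on $M$, such that
\[
  \big\|[\overline X]\big\|\leq c\cdot\rk N(X)
\]
for all $\overline X$ and $X$ as in Lemma \ref{lem:lift}.
\end{prop}
\begin{proof}
Write $N=N(X)$. It suffices to bound the number of non-free indecomposable summands of $M_0$ and of $M_1$.
Since $\m\Lambda$ lies in the radical of $\Lambda$, the length of the top of a $\Lambda$-module is at most its number of generators over $R$.

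For $M_0$, consider the submodule $H=H^0X\subset\Hom_R(M,N)$.
We have $He=N$, so $He\Lambda$ consists of all maps $M\to N$ that factor through a free module.
Choose an exact sequence $0\to M\to R^{\oplus k}\to L\to0$ with $L$ a CM module. Then
\[
  H/He\Lambda\subset\underline{\Hom}_R(M,N)\simeq\Ext^1_R(L,N).
\]
Because $X$ is minimal, the length of the top of $H/He\Lambda$ is the number of non-free indecomposable summands of $M_0$. By Lemma \ref{lem:generators} this is at most $c(L)\rk N$.

For $M_1$, consider the left $\Lambda$-module
\[
  \coker\big(\Hom_R(M_0,M)\to\Hom_R(M_1,M)\big)\subset\Ext^1_R(N,M)\simeq\Ext^1_R(M^*,N^*),
\]
where the isomorphism comes from the exact duality $(-)^*$ on CM modules.
By minimality, the length of its top is the number of indecomposable summands of $M_1$. By Lemma \ref{lem:generators} this is at most $c(M^*)\rk N$.
We may therefore take $c=c(L)+c(M^*)$.
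\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:main}
In Setup \ref{setup}, conditions \textup{(1)--(6)} of Theorem \ref{intro:A} are equivalent.
\end{theorem}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) follow from Theorem \ref{thm:known}, and (3)$\Rightarrow$(4) is immediate.

Assume (4). By Lemma \ref{lem:lift}, Lemma \ref{lem:modifying} and Proposition \ref{prop:bound}, the g-vectors of the indecomposable two-term presilting complexes over $A$ form a bounded subset of a lattice. There are thus finitely many of them, and Theorem \ref{thm:dij} gives (5).

The one-dimensional $\C\langle x,y\rangle$-modules give infinitely many bricks over any strictly wild algebra, so (5)$\Rightarrow$(6).
Finally, (6)$\Rightarrow$(1) is Theorem \ref{thm:wild}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:morita}]
By Theorems \ref{thm:main} and \ref{thm:known}, there are basic cluster tilting modules $N=\bigoplus_iN_i$ with indecomposable summands of arbitrarily large rank.
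The algebra $\End_R(N)$ is basic with centre $R$, and its corner at the primitive idempotent of $N_i$ has rank $(\rk N_i)^2$ over the centre.
Morita equivalent basic semiperfect rings are isomorphic, so $\max_i\rk N_i$ is a Morita invariant. This proves the first claim.

Now let the singularity be isolated, and let $N$ be a cluster tilting module.
The basic cluster tilting objects of $\underline{\mathrm{CM}}\,R$ correspond to the basic support $\tau$-tilting modules over the finite dimensional algebra $\underline{\End}_R(N)$, compatibly with mutation \cite[\S4]{AIR14}.
If the mutation graph of the latter has a finite component, then that component is the whole graph \cite[Corollary 2.38]{AIR14}.
This would contradict Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cluster}]
The equivalence gives a cluster tilting module $M$ with $\Lambda_\con\simeq\C Q$, and Remark \ref{rem:isolated} places us in Setup \ref{setup}.
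If $R$ is not cDV, then $\C Q$ has a strictly wild quotient by Theorem \ref{thm:wild}, so $Q$ is wild.

If $R$ is cDV, then it is a hypersurface, and the Serre functor $[2]$ of $\underline{\mathrm{CM}}\,R$ is the identity. So $\C Q$ is a symmetric algebra. As $Q$ is connected and acyclic, it is a single vertex.
\end{proof}

\section{The g-Vector Fan}\label{sec:fan}

Let $\widehat Y=Y\times_{\Spec S}\Spec R$, and keep the notation $\cT$ for the pullback of the tautological bundle.
The scheme $\widehat Y$ is connected, and all of its closed points lie in $Z$. For such a point $y$ we write $V_y$ for the fibre of $\cT$, which is a $\Lambda$-module.

To a two-term complex $X$ over $\Lambda$ we attach the two-term complex of vector bundles
\[
  \cE_X=\Hom_\Lambda(X,\cT).
\]
Theorem \ref{thm:vdb} implies that $\cT^\vee$ is a tilting bundle with endomorphism algebra $\Lambda_S$. This is preserved by the flat base change to $R$, and therefore
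\begin{equation}\label{eq:end}
  H^i(\widehat Y,\cE_X\otimes\cE_X^\vee)\simeq\Hom(X,X[i])\qquad\text{for all }i.
\end{equation}
The Euler characteristic
\[
  q([X])=\chi\big(Z,(\cE_X\otimes\cE_X^\vee)|_Z\big)
\]
depends only on $[X]$, and it extends to a quadratic form $q$ on $\K_0(\proj\Lambda)_\R$.

\subsection{An inequality for presilting complexes}

For a finite dimensional $\Lambda$-module $W$ there is the Euler pairing
\[
  \langle[X],W\rangle=\dim\Hom(X,W)-\dim\Hom(X,W[1]).
\]
Under this pairing the parameter \eqref{eq:theta} is the class $\theta=r[e\Lambda]-[(1-e)\Lambda]$.
The \emph{rank} of $[X]$ is the rank of $\cE_X$, which equals $\langle[X],V_y\rangle$ for every $y$. In particular $\theta$ has rank zero.

Define
\[
  \cN=\big\{v\in\K_0(\proj\Lambda)_\R\ \big|\ \langle v,W\rangle<0\text{ for all }y\text{ and all submodules }0\neq W\subsetneq V_y\big\}.
\]
Only finitely many dimension vectors occur among the modules $W$, so $\cN$ is an open cone.
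It contains $\theta$, because a proper submodule $W\subset V_y$ has $We=0$.

\begin{lemma}\label{lem:bundle}
If $X$ is presilting and $[X]\in\cN$, then $\cE_X$ is quasi-isomorphic to a shift of a vector bundle on $\widehat Y$.
\end{lemma}
\begin{proof}
On the fibre at $y$, the differential of $\cE_X$ has kernel $\Hom(X,V_y)$ and cokernel $\Hom(X,V_y[1])$.

Suppose that the kernel is nonzero, and let $W\subset V_y$ be the image of a nonzero map $H^0X\to V_y$.
Write $X=(Q_1\to Q_0)$. Every map $Q_1\to W$ lifts along the surjection $Q_0\to W$, so $\Hom(X,W[1])$ is a quotient of $\Hom(X,X[1])=0$.
Hence $\langle[X],W\rangle=\dim\Hom(X,W)>0$. As $[X]\in\cN$, this forces $W=V_y$.
We conclude that $[X]$ has positive rank and that the cokernel at $y$ vanishes.

If $[X]$ has positive rank, then the kernel is nonzero at every closed point, so the differential is surjective.
Otherwise the kernel vanishes at every closed point, so the differential is the inclusion of a subbundle. The claim holds in both cases.
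\end{proof}

\begin{prop}\label{prop:positive}
If $X$ is presilting and $[X]\in\cN$, then $q([X])\geq0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:bundle}, the complex $\cE_X\otimes\cE_X^\vee$ is quasi-isomorphic to a vector bundle $\cG$ in degree zero. By \eqref{eq:end} we have $H^1(\widehat Y,\cG)=H^2(\widehat Y,\cG)=0$.

Since $\dim Z\leq2$, the theorem on formal functions shows that $H^3$ vanishes on all coherent sheaves on $\widehat Y$. So $H^2$ is right exact.
Generators of $\m$ give a surjection $\cG^{\oplus k}\to\m\cG$, and hence $H^2(\widehat Y,\m\cG)=0$.
The exact sequence
\[
  H^1(\widehat Y,\cG)\to H^1(Z,\cG|_Z)\to H^2(\widehat Y,\m\cG)
\]
now gives $H^1(Z,\cG|_Z)=0$. Therefore $q([X])=h^0(\cG|_Z)+h^2(\cG|_Z)\geq0$.
\end{proof}

\subsection{The missing cone}

\begin{theorem}\label{thm:gap}
If $R$ is not cDV, then $\cN\cap\{q<0\}$ is an open cone that contains $\theta$ and meets no g-vector cone of $\Lambda$.
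\end{theorem}
\begin{proof}
The class $\theta$ corresponds to the virtual bundle $\cE=r[\cO_Y]-[\cT(1-e)]$ on $Y$, which has rank zero and first Chern class $-c_1(\cT)$. So
\[
  \operatorname{ch}(\cE\otimes\cE^\vee)=-c_1(\cT)^2+(\text{terms of degree}\geq3).
\]
By Theorem \ref{thm:reid}, the two-dimensional part $[Z]_2$ of the fundamental cycle of $Z$ is effective and nonzero.
Since $\det\cT$ is ample on $Z$, the Riemann--Roch theorem for the projective scheme $Z$ gives
\[
  q(\theta)=-c_1(\cT)^2\cdot[Z]_2<0.
\]
Thus $\theta$ lies in the open cone $\cN\cap\{q<0\}$.

Suppose that this open cone meets the cone spanned by the summands $X_1,\ldots,X_k$ of a presilting complex.
Then it contains a combination $\sum_ia_i[X_i]$ with nonnegative rational coefficients, and after scaling we may take the $a_i$ to be integers.
This combination is the g-vector of the presilting complex $\bigoplus_iX_i^{\oplus a_i}$, which contradicts Proposition \ref{prop:positive}.
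\end{proof}

\end{document}
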